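\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}
\newenvironment{main}[1]{\par\bigskip\noindent{\bf #1}\ \em}{\par\bigskip}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\l{{\mathfrak l}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\s{{\mathfrak s}}
\def\z{{\mathfrak z}}
\def\fa{{\mathfrak a}}
\def\fe{{\mathfrak e}}
\def\fu{{\mathfrak u}}
\def\fsp{{\mathfrak{sp}}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\w{\wedge}
\def\ra{\rightarrow}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}

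\begin{document}

\title{The Extrinsic Symmetric Quotient of a\\ Symplectic Symmetric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a symplectic symmetric space with transvection algebra $\g$. The Ricci endomorphism at each point is an element of $\g$. We show that the image of the resulting map $M \ra \g$ is the extrinsic symmetric space of a semisimple Jordan triple system, that its fibres are nilpotent, and that every semisimple Jordan triple system occurs. This determines the Levi factors of symplectic symmetric spaces; for instance, $G_2$ and $E_8$ never appear.

We also classify the spaces without semisimple factor whose Ricci tensor has the largest possible rank, and we show that the Jordan triple system allows only finitely many irreducible modules in the radical of $\g$.

Finally, we prove that a closed symplectic manifold with a locally symmetric symplectic connection is locally the product of a semisimple pseudo-K\"ahler symmetric space and a nilpotent one.
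\end{abstract}

\section{Introduction}

A submanifold of a Euclidean space is called {\em extrinsic symmetric} if it is preserved by the reflections in all of its normal spaces. D. Ferus proved in \cite{Fe} that the compact ones are the standard embeddings of the symmetric $R$-spaces, which correspond to the positive Jordan triple systems (\cite{Lo}). The same construction associates to each semisimple real Jordan triple system $J$ an extrinsic symmetric space $X_J$ in a pseudo-Euclidean space $V_J$; see \cite{Na, Ka}.

A symplectic counterpart was introduced by Cahen, Gutt, Richard and Schwachh\"ofer (\cite{CGRS}), who took a symplectic vector space as the ambient space. Krantz and Schwachh\"ofer (\cite{KS}) characterized these submanifolds by their parallel second fundamental form and proved the uniqueness of full immersions. However, their transvection groups are always solvable (\cite{Sch}), so that no analogue of the list of Ferus arises in this way.

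The structure of general symplectic symmetric spaces is not well understood either. Bieliavsky (\cite{Bi}) classified the semisimple ones and those of dimension at most four, and he showed that there is a unique maximal semisimple direct factor. The spaces of Ricci type were classified in \cite{CGR1}. The Levi factor of a symplectic symmetric space need not be symplectic, and to our knowledge it was not known which Levi factors are possible, nor how they can act on the radical.

In this article we show that the spaces $X_J$ govern these questions: they are canonical {\em quotients} of symplectic symmetric spaces. Let $(M, \om)$ be a symplectic symmetric space with transvection algebra $\g$, and define the Ricci endomorphism by $\Ric(x,y) = \om(\rho x, y)$. At each $m \in M$ it lies in the holonomy algebra, which is the isotropy subalgebra of $\g$ at $m$. This yields the {\em Ricci map} $M \ra \g$, $m \mapsto \rho_m$.

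\begin{main}{Theorem A}
Let $M$ be a symplectic symmetric space with transvection algebra $\g$, and let $o \in M$.
\begin{enumerate}
\item The kernel of $\Ric$ in $T_oM$ generates a nilpotent ideal of $\g$. In particular, $M$ is Ricci flat if and only if $\g$ is nilpotent.
\item $J := T_oM/\ker \Ric$ is canonically a semisimple Jordan triple system. The ideal of $\g$ generated by $\rho_o$ is canonically isomorphic to $V_J$, and the Ricci map is a submersion onto $X_J \subset V_J$ whose differential has kernel $\ker \Ric$.
\item Every semisimple real Jordan triple system arises in this way.
\end{enumerate}
\end{main}

For a Hermitian symmetric space this is the familiar embedding as an adjoint orbit. The only precursor for spaces with a radical that we know of, apart from the explicit classifications above, is in \cite[section 4]{Sch}. There an ${\mathfrak{sl}}(2,\C)$-module of dimension $3$ or $5$ is found in the radical of certain graded symplectic symmetric pairs with Levi algebra ${\mathfrak{sl}}(2,\C)$.

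By the {\em Levi factor} of $M$ we mean the symmetric pair given by $\g$ modulo its radical. Let $\g_J$ be the transvection algebra of $X_J$.

\begin{main}{Corollary B}
The Levi factors of symplectic symmetric spaces are precisely the symmetric pairs $[\g_J, \g_J]$, where $J$ is a semisimple real Jordan triple system.

In particular, each irreducible factor of a complexified Levi factor is classical or of type $EIII$, $EIV$, $EVII$ or $FII$. For Riemannian symmetric pairs this condition is also sufficient.
\end{main}

Thus thirteen types are excluded: $EI$, $EII$, $EV$, $EVI$, $EVIII$, $EIX$, $FI$, $G$ and the five exceptional group manifolds.

A simply connected symplectic symmetric space is the product of a semisimple one and one with $\rho^2 = 0$ (Lemma~\ref{lem:split}). For the latter, $\dim M \geq 2 \dim J$, and we classify the case of equality. Let $\beta$ be a parallel $2$-form on the universal cover $\tilde X_J$. We denote by $M(J, \beta)$ the cotangent bundle $T^*\tilde X_J$ with its canonical symplectic form twisted by $\beta$, and with the symmetric structure described in section~\ref{sec:levi}.

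\begin{main}{Theorem C}
The simply connected symplectic symmetric spaces without semisimple factor whose Ricci tensor has rank $\frac12 \dim M$ are precisely the spaces $M(J, \beta)$. Two of them are isomorphic if and only if the pairs $(J, \beta)$ are.
\end{main}

This is explicit, since the simple real Jordan triple systems are classified (see \cite{Be}). For larger dimensions the radical is still strongly constrained by $J$.

\begin{main}{Theorem D}
Let $M$, $\g$ and $J$ be as in Theorem~A, and let $\s \subset \g$ be a Levi algebra. The irreducible $\s$-modules occurring in $\g$ belong to a finite list which depends only on $J$.
\end{main}

Our last result is global. It requires no completeness assumption.

\begin{main}{Theorem E}
Let $(M, \om)$ be a closed symplectic manifold with a torsion free connection such that $\nabla \om = 0$ and $\nabla R = 0$. Then $\rho$ is semisimple with purely imaginary eigenvalues. Hence $M$ is locally the product of a semisimple pseudo-K\"ahler symmetric space and a symplectic symmetric space with nilpotent transvection group.
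\end{main}

For surfaces, compare \cite{BC}; semisimple models were treated by Benoist and Labourie (\cite{BL}). The pseudo-Riemannian analogue of this splitting is false, as some Cahen--Wallach spaces have compact quotients (\cite{KaO}). The nilpotent factor need not be flat (Example~\ref{ex:torus}). We do not classify the nilpotent spaces, nor do we decide which of the products in Theorem~E model a closed manifold.

Section~\ref{sec:prelim} fixes the notation and collects the results we quote. In section~\ref{sec:ricci} we construct $J$ and prove the first two parts of Theorem~A. The third part, Corollary~B and Theorems C and D are proved in section~\ref{sec:levi}, and Theorem~E in section~\ref{sec:closed}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Symplectic symmetric spaces}

All manifolds are connected and all vector spaces are finite dimensional. Simply connected symplectic symmetric spaces correspond to triples $(\p, \om, R)$, where $(\p, \om)$ is a symplectic vector space and $R: \Lambda^2 \p \ra \fsp(\p, \om)$ satisfies the first Bianchi identity and $R(x,y) \cdot R = 0$ (\cite{Bi, KS}). The tensor $R(x,y,z,w) := \om(R(x,y)z, w)$ is symmetric in $z, w$.

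Let $K \subset Sp(\p, \om)$ be the stabilizer of $R$ and $\k$ its Lie algebra. Then $\hat\g := \k \oplus \p \oplus \R c$ is a Lie algebra with centre $\R c$, where $\k$ is a subalgebra and
\[
[A, x] = Ax, \qquad [x, y] = -R(x,y) + \om(x,y) c \qquad (A \in \k,\ x, y \in \p).
\]
We identify $\tilde\g := \hat\g/\R c = \k \oplus \p$ with $\ad \hat\g$. It contains the transvection algebra $\g = R(\p, \p) \oplus \p$ as an ideal; here $R(\p,\p)$ denotes the linear span. The group $K$ acts on these algebras, and we use the words {\em even} and {\em odd} with reference to $\sigma := -\Id \in K$. If $f \in \hat\g^*$ is the coefficient of $c$, then $f$ is $K$-invariant and
\begin{equation} \label{eq:f}
f([u, v]) = \om(u_\p, v_\p) \quad \mbox{for all } u, v \in \hat\g.
\end{equation}

Since the elements of $\k$ are trace free on $\p$, the Ricci tensor is
\begin{equation} \label{eq:killing}
\Ric(x,y) = \tr(z \mapsto R(z,x)y) = -\tfrac12 \tr(\ad x \ad y),
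\end{equation}
where the last trace may be taken on $\hat\g$ or on $\g$. Let $e_i, e^i$ be bases of $\p$ with $\om(e_i, e^j) = \delta_i^j$. Then $\Ric(x,y) = \sum \om(R(e_i, x)e^i, y)$, and as $\sum e_i \otimes e^i$ is skew, the Bianchi identity gives
\begin{equation} \label{eq:rho}
\rho = \tfrac12 \sum R(e_i, e^i) \in \g.
\end{equation}
Thus $\rho$ lies in $\k$ and commutes with $K$, so that $\rho \cdot R = 0$ reads
\begin{equation} \label{eq:rhoR}
R(\rho x, y) = -R(x, \rho y) = R(\rho y, x).
\end{equation}
We put $\p_0 := \ker \rho = \ker \Ric$. This is the $\om$-orthogonal complement of $\rho \p$.

\subsection{Jordan triple systems and extrinsic symmetric spaces} \label{sec:jordan}

References for this section are \cite{Me, Be, Fe, Na}. A {\em Jordan triple system} is a real vector space $J$ with a trilinear product $\{x,y,z\} = L(x,y)z$ which is symmetric in $x, z$ and satisfies
\[
[L(x,y), L(u,v)] = L(L(x,y)u, v) - L(u, L(y,x)v).
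\]
Write $L = R + S$, with $R(x,y)$ skew and $S(x,y)$ symmetric in $x, y$. The identity says that each $R(x,y)$ is a derivation of the product and that
\begin{equation} \label{eq:jordan}
[A, L(u,v)] = L(Au, v) - L(u, Av) \quad \mbox{for all } A \in S(J,J).
\end{equation}
We call $J$ {\em semisimple} if it is a direct sum of simple ideals with non-zero products. In this case $\tau(x,y) := \tr L(x,y)$ is symmetric and non-degenerate, $L(y,x)$ is the $\tau$-adjoint of $L(x,y)$, and $\Id \in S(J,J)$.

For semisimple $J$, let $\g_J := R(J,J) \oplus J$ be the symmetric pair with $[x,y] = -R(x,y)$, and let $V_J := S(J,J) \oplus \eps J$, where $\eps J$ is a second copy of $J$. Then $V_J$ is a faithful $\g_J$-module: $R(J,J)$ acts in the natural way, and
\begin{equation} \label{eq:VJ}
x \cdot A = -\eps Ax, \qquad x \cdot \eps y = S(x,y) \qquad (x, y \in J,\ A \in S(J,J)).
\end{equation}
As $\tau$ is non-degenerate, $V_J$ has no non-zero invariants. It carries an invariant scalar product for which the two summands are orthogonal, given by $\langle \eps x, \eps y \rangle = \tau(x,y)$ and $\langle A, S(x,y) \rangle = \tau(Ax, y)$. The orbit of $\Id$ is the extrinsic symmetric space $X_J \subset V_J$.

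If $\tau$ is positive definite, then $X_J$ is a compact symmetric $R$-space, and all of these arise in this way (\cite{Lo, Fe}). By the list in \cite{KN}, the non-flat irreducible local factors of symmetric $R$-spaces are exactly the classical compact symmetric spaces, including the classical groups, and the spaces $EIII$, $EIV$, $EVII$, $FII$. Finally, every semisimple $J$ has a Cartan involution (\cite{Ne}), so $J \otimes \C$ has a real form with $\tau > 0$.

\subsection{Algebraic Lie algebras} \label{sec:algebraic}

We use the following facts on real linear Lie algebras; see \cite[\S 7]{Bor} and \cite{Mos, OV}.
\begin{enumerate}
\item A Lie algebra spanned by algebraic subalgebras is algebraic. The algebraic hull $\h$ of a Lie algebra $\fe$ satisfies $[\h, \h] = [\fe, \fe]$, and it has the same invariant subspaces and invariant tensors as $\fe$.
\item The Lie algebra of a linear algebraic group $H$ decomposes as $\h = \l \ltimes \n$. Here $\n$ is an ideal of nilpotent endomorphisms, and $\l$ is reductive with a centre consisting of semisimple endomorphisms, so that $\l$ acts completely reducibly. The kernel of the form $\tr(XY)$ on $\h$ is $\n$. Given a compact subgroup of $H$, we may choose $\l$ invariant under it and containing its Lie algebra.
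\end{enumerate}

\section{The Ricci map} \label{sec:ricci}

Given $(\p, \om, R)$, define endomorphisms $S(x,y) = S(y,x)$ and $L(x,y)$ of $\p$ by
\[
\om(S(x,y)z, w) := R(z,w,x,y), \qquad L(x,y) := R(x,y) + S(x,y),
\]
and let $\{x,y,z\} := L(x,y)z$. In the Hermitian case this is a multiple of the usual Jordan triple product. In general, $\k$ acts on it by derivations.

\begin{lem} \label{lem:triple}
For all $x, y, z, w \in \p$ the following hold.
\begin{enumerate}
\item $\{x,y,z\} = \{z,y,x\}$ and $\tr L(x,y) = 2 \Ric(x,y)$.
\item $S(x,y)$ commutes with $\rho$, and $R(\rho x, y) = \rho S(x,y)$.
\item $L(\rho x, y) = \rho L(x,y) = -L(x, \rho y)$.
\item $q(x,y,z,w) := \Ric(\{x,y,z\}, w)$ satisfies $q(x,y,z,w) = q(z,w,x,y) = q(y,x,w,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Bianchi identity, $R(z,w,x,y) - R(x,w,z,y) = -R(x,z,y,w)$, that is,
\begin{equation} \label{eq:gauss}
S(x,y)z - S(z,y)x = -R(x,z)y.
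\end{equation}
Since $R(x,y)z - R(z,y)x = R(x,z)y$, the product is symmetric in $x, z$. The trace formula follows from (\ref{eq:rho}).

By (\ref{eq:rhoR}), the tensor $T(x,y,z,w) := R(\rho x, y, z, w)$ is symmetric in $x,y$ and in $z,w$. Both $\om(S(x,y)\rho z, w)$ and $\om(\rho S(x,y) z, w)$ equal $T(z,w,x,y)$, so $S(x,y)$ commutes with $\rho$. Let $E(x,y) := R(\rho x, y) - \rho S(x,y)$. It is symmetric in $x,y$, and by (\ref{eq:rhoR}) and (\ref{eq:gauss})
\[
E(x,y)z - E(z,y)x = R(\rho y, x)z + R(z, \rho y)x + R(x,z)\rho y = 0.
\]
Hence $\om(E(x,y)z, w) = T(x,y,z,w) - T(z,w,x,y)$ is symmetric in $x,y,z$ and in $z,w$, and so it is totally symmetric. It also changes sign when the two pairs are exchanged. Therefore $E = 0$, and $\Ric(S(x,y)z, w) = T(x,y,z,w)$ is invariant under this exchange.

The tensor $\Ric(R(x,y)z, w)$ is skew in both pairs and satisfies the Bianchi identity, so it too is invariant under the exchange of pairs. This proves the last statement. It also gives
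\[
\om(S(\rho x, y)z, w) = \Ric(R(z,w)x, y) = \Ric(R(x,y)z, w),
\]
that is, $S(\rho x, y) = \rho R(x,y)$. Together with the second statement this implies the third.
\end{proof}

\begin{prop} \label{prop:jordan}
The product descends to $J := \p/\p_0$ and makes it a Jordan triple system.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triple}, $\rho\{x,y,z\}$ vanishes if one of $x, y, z$ lies in $\p_0$, so the product descends. Each $R(x,y)$ is a derivation. If $A = S(x,y)$, then $\rho A = R(\rho x, y)$ is a derivation as well, whence
\[
\rho [A, L(u,v)] = [\rho A, L(u,v)] = L(\rho Au, v) + L(u, \rho Av) = \rho \left( L(Au, v) - L(u, Av) \right).
\]
Thus (\ref{eq:jordan}) holds on $J$.
\end{proof}

The next lemma is essentially known (\cite{Bi, CGR2, Bou}), and we include the short proof.

\begin{lem} \label{lem:split}
The triple $(\p, \om, R)$ is the direct sum of a triple with semisimple transvection algebra, on which $\rho$ is semisimple and invertible, and a triple on which $\rho^2 = 0$. The second summand has no semisimple factor.
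\end{lem}

\begin{proof}
The nilpotent part $\rho_n$ of $\rho$ is a polynomial in $\rho$. By Lemma~\ref{lem:triple} it commutes with $L(x,y)$, and $2\Ric(\rho_n x, y) = \tr (\rho_n L(x,y)) = 0$. So $\rho \rho_n = 0$, and $\p = \p' \oplus \p''$, where $\rho$ is semisimple and invertible on $\p'$ and $\rho^2 = 0$ on $\p''$. This decomposition is $\om$-orthogonal and $K$-invariant. By (\ref{eq:rhoR}) we have $R(\p', \p'') = 0$, so the triple splits by the Bianchi identity. Finally, $\g$ has no non-zero even ideal, so by (\ref{eq:killing}) it is semisimple if and only if $\rho$ is invertible.
\end{proof}

To see that $J$ is semisimple we pass to an algebraic group. Let $H \subset Aut(\hat\g)$ be the Zariski closure of the group generated by $K$ and the inner automorphisms. Since $K$ has finitely many components, the Lie algebra $\h$ of $H$ is the algebraic hull of $\tilde\g = \ad \hat\g$. It consists of derivations annihilating $c$. Fix a maximal compact subgroup $U$ of the identity component of $K$, with Lie algebra $\fu$. We choose a $\sigma$-invariant decomposition $\h = \l \ltimes \n$ as in section~\ref{sec:algebraic} with $\fu \subset \l$. The subscripts $\pm$ denote even and odd parts, and
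\[
\q := \{ Y \in \h_- \mid f \circ Y = 0 \}.
\]

\begin{prop} \label{prop:hull}
We have $\h_+ = \k$, $\h_- = \p \oplus \q$ and $\n_- = \p_0 \oplus \q$. Moreover, $\n$ annihilates $\rho$.
\end{prop}

\begin{proof}
The space $\k \oplus \h_-$ contains $\tilde\g \supset [\h, \h]$ and hence is a subalgebra. For $X \in \h_-$, the relation $\sigma g \sigma = g^{-1}$ holds on $\exp \R X$ and therefore on its Zariski closure, so the algebraic hull of $\R X$ lies in $\h_-$. Since $\k$ is algebraic, $\k \oplus \h_-$ is spanned by algebraic subalgebras. It thus equals $\h$.

For $X \in \h_-$ the form $f \circ X$ vanishes on $\k \oplus \R c$. By (\ref{eq:f}) it equals $f \circ \ad x$ for a unique $x \in \p$, so $\h_- = \p \oplus \q$.

Let $Y \in \q$ and $A \in \k$. Since $f \circ \ad A = 0$, we have $\ad(YA) = [Y, \ad A] \in \q \cap \p = 0$. Thus $Y$ annihilates $\k \oplus \R c$, and it maps $\p$ into this space. It follows that $YY' = 0$ for all $Y' \in \q$, and for $x \in \p$
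\[
\tr(\ad x \circ Y) = \tr \left( [\ad x, Y]|_\p \right) = 0,
\]
because $[\ad x, Y] \in \k$. Also, $\tr(Y \circ \ad A) = 0$ by parity. So $\q$ lies in the kernel $\n$ of the trace form. Now (\ref{eq:killing}) shows that $\p \cap \n = \p_0$. The last claim holds since each of $\k$, $\p_0$ and $\q$ annihilates $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem A, parts 1 and 2]
The ideal generated by $\p_0$ lies in $\n$ and hence is nilpotent. If $\Ric = 0$, this ideal is $\g$. Conversely, if $\g$ is nilpotent then $\Ric = 0$ by (\ref{eq:killing}).

Let $\fa \subset \tilde\g$ be the ideal generated by $\rho$. By Lemma~\ref{lem:triple} we have in $\tilde\g$
\begin{equation} \label{eq:a}
[x, \rho] = -\rho x, \qquad [x, \rho y] = \rho S(x,y), \qquad [x, \rho A] = -\rho A x
\end{equation}
for $x, y \in \p$ and $A \in S(\p,\p)$. Hence $\fa = \R \rho + \rho S(\p, \p) + \rho \p$, and this is also the ideal of $\g$ generated by $\rho$. The ideal $\n$ annihilates $\rho$, so it acts trivially on the $\h$-module $\fa$.

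Suppose that $I \subset J$ is an ideal such that all products with two factors in $I$ vanish. We claim that $I = 0$. By Proposition~\ref{prop:hull}, the projection $\h \ra \l$ identifies $J$ with $\l_-$, compatibly with double brackets. Let $x \in \p$ represent an element of $I$, and let $X \in \l_-$ be its projection. For each $y$, the endomorphism $z \mapsto R(z,x)y$ of $J$ maps $J$ to $I$ and $I$ to $0$, so its trace vanishes. As in (\ref{eq:killing}), this means that $X$ lies in the kernel of the Killing form of $\l$, which is the centre. Therefore $\ad x|_\fa = X|_\fa$ is semisimple. By (\ref{eq:a}),
\[
(\ad x)^3 \rho = \rho \{x,x,x\} = 0.
\]
Thus $[x, \rho] = 0$, that is, $x \in \p_0$, which proves the claim.

Now let $I \subset J$ be a minimal ideal, and let $I^\perp$ be its orthogonal complement for the non-degenerate form $\Ric$ on $J$. By the symmetries of $q$ in Lemma~\ref{lem:triple}, $q$ vanishes whenever one argument lies in $I$ and another in $I^\perp$. So $I^\perp$ is an ideal, and the claim excludes $I \subset I^\perp$. Hence $J = I \oplus I^\perp$, the ideal $I$ is simple, and its product is non-zero, again by the claim. Repeating this in $I^\perp$ shows that $J$ is semisimple.

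An element $A \in S(\p,\p)$ induces the zero map on $J$ if and only if $\rho A = 0$. Thus $A + \eps y \mapsto \rho A + \rho y$ defines an injective map $V_J \ra \fa$. It sends $\Id$ to $\rho$ and so is bijective. By (\ref{eq:VJ}) and (\ref{eq:a}) it is equivariant for the natural surjection $\g \ra \g_J$. The Ricci map is given by $g \cdot o \mapsto Ad_g \rho$. Therefore its image is $X_J$, and the kernel of its differential at $o$ is $\p_0$.
\end{proof}

In this proof, the image of $\g$ in ${\mathfrak{gl}}(\fa)$ is an ideal of the image of $\l$. Consequently, $\g_J$ {\em is reductive and acts completely reducibly on} $V_J$.

\section{Levi factors and radicals} \label{sec:levi}

Let $J$ be a semisimple Jordan triple system, and let $\beta \in \Lambda^2 J^*$ be invariant under $R(J,J)$. Consider the symmetric pair $\g = \g_J \ltimes V_J$ with $V_J$ abelian; compare the symmetric structures on tangent bundles in \cite{BD}. Its odd part is $\p = J \oplus \eps J$, and its even part equals $[\p,\p]$ and acts faithfully on $\p$. We put
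\begin{equation} \label{eq:cotangent}
\om(x + \eps y, x' + \eps y') := \beta(x, x') + \tau(y, x') - \tau(x, y').
\end{equation}
This form is non-degenerate and $R(J,J)$-invariant. An element $A \in S(J,J)$ acts on $\p$ by $x + \eps y \mapsto \eps Ax$, and it preserves $\om$ because it is $\tau$-symmetric.

We let $M(J, \beta)$ be the corresponding simply connected symplectic symmetric space. Geometrically it is $T^* \tilde X_J$, on which $\g_J$ acts by cotangent lifts and $V_J \cong V_J^*$ acts by adding the differentials of linear functions.

\begin{proof}[Proof of Theorem A, part 3]
Consider $M(J,\beta)$. Since $V_J$ is an abelian ideal, $\eps J \subset \ker \Ric$. For $x, z \in J$ we have $(\ad x)^2 z = -R(z,x)x$ and $(\ad x)^2 \eps z = -\eps S(z,x)x$, so
\begin{equation} \label{eq:ric-tau}
\Ric(x,x) = \tr(z \mapsto \{z,x,x\}) = \tau(x,x).
\end{equation}
Hence $\p_0 = \eps J$ and $\rho x = \eps x$. The curvature induces the given $R$ on $\p/\p_0 = J$. Moreover, $-[\rho x, y] = S(x,y) \in V_J$ maps $z$ to $\rho S(x,y)z$, so by Lemma~\ref{lem:triple} the induced $S$ is the given one as well.
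\end{proof}

\begin{proof}[Proof of Corollary B]
The kernel of $\g \ra \g_J$ is an ideal which is orthogonal to $\p$ for the Killing form, and hence to $\g = [\p,\p] \oplus \p$. It is therefore solvable. Since $\g_J$ is reductive, the Levi factor is $[\g_J, \g_J]$, and every $J$ occurs by Theorem~A. The remaining statements follow from the last paragraph of section~\ref{sec:jordan}. For sufficiency, note that each listed compact space is, up to a flat factor and coverings, itself a symmetric $R$-space. Changing the sign of the triple product gives its non-compact dual, and products correspond to direct sums.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{lem:split}, the hypothesis is equivalent to $\rho \p = \p_0$, and we have seen that this holds for $M(J,\beta)$.

Conversely, let $\rho \p = \p_0$. Then $\fa \cong V_J$ lies in the kernel of $\g \ra \g_J$ and hence is abelian. The quotient $\fe := \g/\fa$ is generated by its odd part $J$, so the kernel $\z$ of $\fe \ra \g_J$ is even and central. It acts trivially on $\fa$.

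A reductive Lie algebra has no cohomology with values in a completely reducible module without invariants (\cite[Theorem 10]{HS}). Thus $H^*(\g_J, \fa) = 0$. The Hochschild--Serre spectral sequence of $\z \subset \fe$ has $E_2 = H^*(\g_J, \fa) \otimes \Lambda^* \z^*$, so $H^*(\fe, \fa) = 0$. It follows that $\fa$ has complementary subalgebras in $\g$, and that $\exp \ad \fa$ acts simply transitively on them. The involution $\sigma$ has a fixed point in this affine space, so $\g = \fe \ltimes \fa$ with $\fe$ invariant under $\sigma$. Then $\z$ is an even central ideal of $\g$ and hence zero.

So $\g = \g_J \ltimes V_J$, with $\eps x = \rho x$. By (\ref{eq:ric-tau}) we have $\om(\eps y, x) = \Ric(y,x) = \tau(y,x)$, and $\eps J = \rho \p$ is isotropic. Thus $\om$ has the form (\ref{eq:cotangent}) with $\beta := \om|_J$.

Any other $\sigma$-invariant complement is the image of $\fe$ under $\exp \ad a$ for an even $a \in \fa$. This map preserves $\om$ and induces the identity on $\p/\p_0$. Therefore $\beta$, like $J$, is an invariant of $M$.
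\end{proof}

Theorem~D rests on the fact that the extreme weights of $\g$ are already those of $\fa$. In the next proposition and its proof all spaces are complexified.

\begin{prop} \label{prop:weights}
Let $0 \neq x \in \p$ be such that $\ad x$ is diagonalizable on $\hat\g$ with real eigenvalues. Then its largest eigenvalue is attained on $\fa$.
\end{prop}

\begin{proof}
Let $\hat\g_a$ be the eigenspaces of $\ad x$, so that $\sigma \hat\g_a = \hat\g_{-a}$. For $a \geq 0$, the space $P_a := (1 - \sigma)\hat\g_a$ is the $a^2$-eigenspace of $(\ad x)^2$ on $\p$, and $1 - \sigma$ is injective on $\hat\g_a$ if $a > 0$. Let $m \geq 0$ be maximal with $f(\hat\g_m) \neq 0$. By (\ref{eq:f}),
\[
\om(u - \sigma u, v - \sigma v) = 4 f([u,v]),
\]
so $\om(P_a, P_b) = 0$ whenever $a + b > m$. As $\om$ is non-degenerate, $P_a = 0$ for $a > m$. Thus $m$ is the largest eigenvalue of $\ad x$, and $m > 0$.

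Suppose that $m$ is not an eigenvalue on $\fa$. Then $\rho \p \subset \bigoplus_{a < m} P_a$. Define $y \in \p$ by
\[
\om(y, P_a) = 0 \ \mbox{ for } a < m, \qquad \om(y, u - \sigma u) = 2 f(u) \ \mbox{ for } u \in \hat\g_m.
\]
Then $y$ is orthogonal to $\rho \p$, so $y \in \p_0$. Since $\p_0$ is invariant under $(\ad x)^2$, the $P_0$-component $y'$ of $y$ also lies in $\p_0$. Hence $\ad y'$ is nilpotent by Proposition~\ref{prop:hull}, and it preserves $\hat\g_m$. But $\om(P_a, P_m) = 0$ for $a > 0$, so for all $u \in \hat\g_m$
\[
f([y', u]) = \tfrac12 \om(y', u - \sigma u) = \tfrac12 \om(y, u - \sigma u) = f(u).
\]
Iterating gives $f(\hat\g_m) = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
Levi algebras are conjugate, and there is a $\sigma$-invariant one. So we may identify $\s$ with the symmetric pair $[\g_J, \g_J]$, which is generated by its odd part. Choose a $\sigma$-invariant compact real form of $\s \otimes \C$, and in it an odd element $ix$ with non-zero component in each simple ideal. Then $x$ acts diagonalizably with real eigenvalues on every $\s \otimes \C$-module. Let $m$ be its largest eigenvalue on $V_J \otimes \C$. These choices involve only $J$.

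Take a Cartan subalgebra containing $x$ and an ordering for which $x$ is dominant. By Proposition~\ref{prop:weights}, every highest weight $\lambda$ in $\g \otimes \C$ satisfies $\lambda(x) \leq m$. All fundamental weights are strictly positive on $x$, so only finitely many $\lambda$ are possible.
\end{proof}

Modules other than those in $\g_J$ and $V_J$ do occur.

\begin{ex} \rm
Let $(W, \Omega) = W_+ \oplus W_-$ be an orthogonal sum of non-zero symplectic vector spaces. Consider $\fsp(W) \ltimes (W \oplus \Lambda^2 W)$, where $W \oplus \Lambda^2 W$ is the free $2$-step nilpotent Lie algebra, with the involution induced by $\pm\Id$ on $W_\pm$. Let $f$ vanish on $\fsp(W) \oplus W$, and let $f(u \w v) = \Omega(u_-, v_-)$. Then $f([\cdot, \cdot])$ is an invariant symplectic form on the odd part
\[
\p \cong (W_+ \otimes W_-) \oplus W_- \oplus (W_+ \otimes W_-).
\]
The holonomy algebra contains $\fsp(W_+) \oplus \fsp(W_-)$, for which $W_-$ is a non-degenerate, absolutely irreducible isotypic component. So this symplectic symmetric space has no invariant real or complex polarization.
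\end{ex}

\section{Closed locally symmetric symplectic manifolds} \label{sec:closed}

Let $M$ be as in Theorem~E, of dimension $2n$, and let $(\p, \om, R)$ be its triple at some point. We keep the notation of section~\ref{sec:ricci}. Let $C^*$ be the complex of $U$-invariant alternating forms on $\tilde\g$ which vanish if one argument lies in $\fu$. We also regard these as forms on $\hat\g$. Then $\om \in C^2$, and $\om = -df$ by (\ref{eq:f}). Note that $f \notin C^1$, since $f(c) = 1$.

Our starting point is the following standard obstruction (\cite{KoO, BL, Mor}).

\begin{lem} \label{lem:volume}
The form $\om^n$ is not exact in $C^*$.
\end{lem}

\begin{proof}
The isomorphisms from $(\p, \om, R)$ to the tangent spaces of $M$ form a principal $K$-bundle. The sum $\theta$ of the connection form and the solder form takes values in $\tilde\g$ and satisfies the Maurer--Cartan equation. After passing to a finite cover of $M$, we can reduce the structure group to $U$. Substituting $\theta$ then defines a morphism of differential algebras from $C^*$ to the de Rham complex of $M$. It maps $\om^n$ to a volume form.
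\end{proof}

\begin{lem} \label{lem:centre}
The centre of $\l$ is even.
\end{lem}

\begin{proof}
Otherwise there is an odd central $X \in \l$ with $\tr X^2 \neq 0$, because the trace form is non-degenerate on the odd part of the centre. Write $X = \ad x + Y$ with $x \in \p$ and $Y \in \q$.

Let $\cL$ be the derivation of $\Lambda^* \hat\g^*$ with $\cL \chi = \chi \circ X$ on $1$-forms. It is semisimple and commutes with $d$. Since $\fu \subset \l$, the derivation $X$ commutes with $U$ and annihilates $\fu \oplus \R c$. Thus $\cL$ preserves $C^*$.

Put $\eta(u) := \tr(X \circ \ad u)$. This form vanishes on $\k$, and it is closed as $[X, \h] \subset \n$. So $\eta \in C^1$. Moreover, $\cL \eta = 0$, and $\eta(x) = \tr X^2 \neq 0$ as $Y \in \n$. We contract the identity $\eta \w \om^n = 0$ with $x$ and use $\om(x, \cdot) = f \circ X$ to get
\begin{equation} \label{eq:contract}
\eta(x)\, \om^n = n\, \eta \w \cL f \w \om^{n-1}.
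\end{equation}

Decompose $f = f_0 + \phi$, where $\cL f_0 = 0$ and $\phi$ lies in the image of $\cL$. Then $\phi$ is $U$-invariant and vanishes on $\fu \oplus \R c$, so $\phi \in C^1$. We have $\om = \om_0 - d\phi$, where $\om_0 := -df_0 \in C^2$ is closed and $\cL \om_0 = 0$. By (\ref{eq:contract}), $\om^n$ is a linear combination of the forms
\[
(\eta \w \om_0^{n-1-j}) \w \cL\phi \w (d\phi)^j, \qquad 0 \leq j \leq n-1.
\]
The first factor is closed and annihilated by $\cL$, while
\[
(j+1)\, \cL\phi \w (d\phi)^j = \cL \left( \phi \w (d\phi)^j \right) + j\, d \left( \phi \w \cL\phi \w (d\phi)^{j-1} \right).
\]
Hence $\om^n$ lies in $\cL C^* + dC^*$, and so does the cohomologous form $\om_0^n$. The projection onto $\ker \cL$ along $\cL C^*$ commutes with $d$ and fixes $\om_0^n$. Therefore $\om_0^n$ is exact, contradicting Lemma~\ref{lem:volume}.
\end{proof}

\begin{lem} \label{lem:nondeg}
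The restriction of $\om$ to $\p_0$ is non-degenerate.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centre} and Proposition~\ref{prop:hull}, $\l \subset \k + [\h, \h] \subset \tilde\g$. Thus $\tilde\g = \l \ltimes \n_0$, where $\n_0 := \n \cap \tilde\g$ has odd part $\p_0$. Since $\l$ acts completely reducibly on $\hat\g$, the line $\R c$ has an $\l$-invariant complement $\l'$ in the preimage of $\l$. So $\hat\g = \l' \ltimes \hat\n_0$, where $\hat\n_0$ is the preimage of $\n_0$.

Write $f = \phi + \psi_0 + \psi_1$, where $\phi$ vanishes on $\hat\n_0$, both $\psi_0$ and $\psi_1$ vanish on $\l'$, the form $\psi_0$ is $\l$-invariant, and $\psi_1 \in \l \cdot \hat\g^*$. All three forms are $U$-invariant. As $\psi_1(c) = 0$, we have $\psi_1 \in C^1$. So $\om$ is cohomologous in $C^*$ to $\om_1 + \om_2$, where
\[
\om_1 := -d\phi, \qquad \om_2 := -d\psi_0.
\]

The form $\om_1 \in C^2$ is the pullback of $\om|_\l$ under the projection $\tilde\g \ra \l$. Hence $\om_1^j = 0$ for $2j > \dim \l_- = 2n - \dim \p_0$.

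The form $\om_2$ lies in the subcomplex of $\l$-invariant forms which vanish if one argument lies in $\l$. Restriction identifies this subcomplex with $(\Lambda^* \n_0^*)^\l$. Let $2r$ be the rank of $\om|_{\p_0}$. On $\n_0$ we have $\om_2 = \om + d\psi_1$ and $\om^{r+1} = 0$. Thus $\om_2^{r+1}$ is exact in $\Lambda^* \n_0^*$. By complete reducibility it is exact in $(\Lambda^* \n_0^*)^\l$, and therefore in $C^*$.

By Lemma~\ref{lem:volume}, some product $\om_1^j \w \om_2^{n-j}$ is not exact. This requires $2j \leq 2n - \dim \p_0$ and $n - j \leq r$, whence $2r \geq \dim \p_0$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Lemma~\ref{lem:nondeg} says that $\ker \rho \cap \rho \p = 0$. So $\rho$ vanishes on the second summand in Lemma~\ref{lem:split}. Hence $\rho$ is semisimple, and this summand has a nilpotent transvection algebra by Theorem~A.

Decompose $\p = E^+ \oplus E^- \oplus E^0$ according to the sign of the real parts of the eigenvalues of $\rho$. These spaces define parallel distributions on $M$. The form $\om$ is non-degenerate on $E^0$, and $\Ric$ pairs $E^+$ non-degenerately with $E^-$ and trivially with $E^+ \oplus E^0$. The projection $\Pi$ onto $E^+$ is a polynomial in $\rho$. By Lemma~\ref{lem:triple}, the curvature of the real line bundle $\det E^+$ is
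\[
\kappa(x,y) = \tr(\Pi R(x,y)) = \Ric(\Pi x, y) - \Ric(\Pi y, x).
\]
Thus $\kappa$ is an exact $2$-form on $M$ with kernel $E^0$. If $k := \dim E^+$, then $\kappa^k \w \om^{n-k}$ is a volume form, which forces $k = 0$.

So the eigenvalues of $\rho$ are purely imaginary. On the semisimple factor, $\rho(-\rho^2)^{-1/2}$ is a parallel complex structure preserving $\om$, and this factor is pseudo-K\"ahler.
\end{proof}

\begin{ex} \label{ex:torus} \rm
On the torus $T^6$ let $\om = dq_1 \w dp_1 + dq_2 \w dp_2 + du \w dv$, and let $a, b$ be linearly independent constant quadratic forms in $dq_1, dq_2$. Let $\nabla$ be the flat connection plus the tensor $\Gamma$ for which $\om(\Gamma_x y, z)$ is the symmetric product $a \cdot du + b \cdot dv$. Then $\nabla$ is torsion free and symplectic, and $dq_1, dq_2$ are parallel. Its curvature $R(x,y) = [\Gamma_x, \Gamma_y]$ is given, up to a non-zero factor, by skew-symmetrizing
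\[
a(y,z)\, b(x,w) - b(y,z)\, a(x,w)
\]
in $x, y$. This tensor is non-zero by \cite[Lemma 1.8]{CGRS}. It involves only $dq_1$ and $dq_2$, so it is parallel and Ricci flat. Hence the nilpotent factor in Theorem~E can be non-flat.
\end{ex}

\begin{thebibliography}{CGRS}
\small

\bibitem[BL]{BL} Y. Benoist, F. Labourie, {\em Sur les espaces homog\`enes mod\`eles de vari\'et\'es compactes}, Publ. Math. IH\'ES 76 (1992).

\bibitem[Be]{Be} W. Bertram, {\em The geometry of Jordan and Lie structures}, Lecture Notes in Math. 1754, Springer (2000).

\bibitem[BD]{BD} W. Bertram, M. Didry, {\em Symmetric bundles and representations of Lie triple systems}, J. Gen. Lie Theory Appl. 3 (2009).

\bibitem[Bi]{Bi} P. Bieliavsky, {\em Espaces sym\'etriques symplectiques}, thesis, Universit\'e Libre de Bruxelles (1995), arXiv:math/0703358.

\bibitem[Bor]{Bor} A. Borel, {\em Linear algebraic groups}, 2nd ed., Springer (1991).

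\bibitem[Bou]{Bou} C. Boubel, {\em Symplectic connections with a parallel Ricci curvature}, Proc. Edinburgh Math. Soc. 46 (2003).

\bibitem[BC]{BC} F. Bourgeois, M. Cahen, {\em A variational principle for symplectic connections}, J. Geom. Phys. 30 (1999).

\bibitem[CGR1]{CGR1} M. Cahen, S. Gutt, J. Rawnsley, {\em Symmetric symplectic spaces with Ricci-type curvature}, Conf\'erence Mosh\'e Flato 1999, Kluwer (2000).

\bibitem[CGR2]{CGR2} M. Cahen, S. Gutt, J. Rawnsley, {\em Symplectic connections with parallel Ricci tensor}, Banach Center Publ. 51 (2000).

\bibitem[CGRS]{CGRS} M. Cahen, S. Gutt, N. Richard, L. Schwachh\"ofer, {\em Extrinsic symplectic symmetric spaces}, J. Geom. Phys. 59 (2009), arXiv:0805.3913.

\bibitem[Fe]{Fe} D. Ferus, {\em Symmetric submanifolds of Euclidean space}, Math. Ann. 247 (1980).

\bibitem[HS]{HS} G. Hochschild, J.-P. Serre, {\em Cohomology of Lie algebras}, Ann. of Math. 57 (1953).

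\bibitem[Ka]{Ka} I. Kath, {\em Indefinite extrinsic symmetric spaces I}, arXiv:0809.4713.

\bibitem[KaO]{KaO} I. Kath, M. Olbrich, {\em Compact quotients of Cahen--Wallach spaces}, Mem. Amer. Math. Soc. 262 (2019).

\bibitem[KN]{KN} S. Kobayashi, T. Nagano, {\em On filtered Lie algebras and geometric structures I}, J. Math. Mech. 13 (1964).

\bibitem[KoO]{KoO} T. Kobayashi, K. Ono, {\em Note on Hirzebruch's proportionality principle}, J. Fac. Sci. Univ. Tokyo 37 (1990).

\bibitem[KS]{KS} T. Krantz, L. Schwachh\"ofer, {\em Extrinsically immersed symplectic symmetric spaces}, Ann. Global Anal. Geom. 37 (2010).

\bibitem[Lo]{Lo} O. Loos, {\em Jordan triple systems, $R$-spaces, and bounded symmetric domains}, Bull. Amer. Math. Soc. 77 (1971).

\bibitem[Me]{Me} K. Meyberg, {\em Lectures on algebras and triple systems}, University of Virginia (1972).

\bibitem[Mor]{Mor} Y. Morita, {\em A cohomological obstruction to the existence of compact Clifford--Klein forms}, Selecta Math. 23 (2017).

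\bibitem[Mos]{Mos} G. D. Mostow, {\em Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem[Na]{Na} H. Naitoh, {\em Pseudo-Riemannian symmetric $R$-spaces}, Osaka J. Math. 21 (1984).

\bibitem[Ne]{Ne} E. Neher, {\em Cartan-Involutionen von halbeinfachen reellen Jordan-Tripelsystemen}, Math. Z. 169 (1979).

\bibitem[OV]{OV} A. L. Onishchik, E. B. Vinberg, {\em Lie groups and algebraic groups}, Springer (1990).

\bibitem[Sch]{Sch} L. Schwachh\"ofer, {\em On the solvability of the transvection group of extrinsic symplectic symmetric spaces}, arXiv:1011.5340.

\end{thebibliography}

\end{document}
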